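\documentclass{scrartcl}
\usepackage[margin=2cm,bottom=1cm,includefoot]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\newcommand{\D}{\,\mathrm{d}}

\begin{document}
\title{Brownian motion with limited time outside a bounded interval -- a short proof by permuting cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Aurzada, Kolb and Schickentanz proved that Brownian motion, conditioned to spend at most $s$ time units outside a bounded interval up to time $T$, converges as $T\to\infty$ to a process which never leaves the interval. We give a short proof which needs no precise asymptotics for the probability of the condition. The path is cut into i.i.d.\ cycles, and the theorem follows from a symmetry and a geometric series. The same argument yields convergence in total variation on bounded time intervals and allows any budget $s=o(T)$.
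\end{abstract}

\section{Introduction and main results}
A process conditioned on an unlikely constraint often satisfies it with room to spare. This effect, known as entropic repulsion, is already visible for Brownian motion conditioned to stay positive, which goes back to Doob~\cite{Doo57}. Benjamini and Berestycki exhibited it for constraints on local times and occupation times in~\cite{BB10} and~\cite{BB11}, and their work was continued in~\cite{KS16} and~\cite{AS22}. Aurzada, Kolb and Schickentanz~\cite{AKS23} found a case in which the effect is as strong as it can be: a fixed allowance of time outside a bounded interval remains, in the limit, entirely unused. The purpose of this note is to give a short proof of their theorem.

To state it, let $B=(B_t)_{t\ge0}$ be the coordinate process on $\CC([0,\infty),\R)$, with natural filtration $(\FF_t)_{t\ge0}$. Throughout, $y\in(-1,1)$ is fixed and $\p_y$ is the law of Brownian motion started in~$y$. The constraint concerns the occupation time
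$$
\Gamma_T:=\int_0^T\1_{\{|B_u|\ge1\}}\D u,\quad T\ge0.
$$

\begin{thm}[Theorem~1 in~\cite{AKS23}]
\label{thm:main}
Let $s>0$. Both $\p_y(B\in\cdot\mid\Gamma_T\le s)$ and $\p_y(B\in\cdot\mid\Gamma_T=0)$ converge weakly on $\CC([0,\infty),\R)$ as $T\to\infty$. Their common limit $\Q_y$ is the law of a process $Y$ which stays in $(-1,1)$ and solves
\begin{equation}
\label{eqn:sde}
Y_0=y,\quad \D Y_t=\D W_t-\frac{\pi}{2}\tan\left(\frac{\pi Y_t}{2}\right)\D t,\quad t\ge0,
\end{equation}
for a standard Brownian motion $W$.
\end{thm}

The limit is Knight's taboo process~\cite{Kni69}, and the assertion about $\{\Gamma_T=0\}$ is classical (see also~\cite{Pin85}). Our argument treats both conditions at once and, with no additional work, gives a stronger statement:

\begin{prop}
\label{prop:tv}
Let $s_T\ge0$ satisfy $s_T/T\to0$ as $T\to\infty$. Then, for every $t>0$,
$$
\lim_{T\to\infty}\ \sup_{A\in\FF_t}\big|\p_y(A\mid\Gamma_T\le s_T)-\Q_y(A)\big|=0.
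$$
\end{prop}

The only earlier proof of Theorem~\ref{thm:main} that we know of is the original one. It first determines $\p_y(\Gamma_T\le s)$ up to a factor $1+o(1)$. This takes an explicit Laplace transform, its analysis near an essential singularity, Ingham's Tauberian theorem, and a passage from the quasi-stationary initial law to deterministic starting points. Convergence of finite-dimensional distributions and tightness are then deduced. Sharp asymptotics also underlie the limit theorems for related constraints in~\cite{ALS23}, \cite{ADW26} and~\cite{Sch26}. The asymptotic formula is a separate result of~\cite{AKS23}, which we neither use nor recover. All we need to know about $\p_y(\Gamma_T\le s)$ is the one-line lower bound~\eqref{eqn:lower}.

Our strategy is the following. Given $A\in\FF_t$, we cut the path at returns to~$y$ into i.i.d.\ cycles of length at least~$t$, so that $A$ is a property of the first cycle. Permuting the cycles completed by time~$T$ does not change~$\Gamma_T$. We may therefore replace $\1_A$ by the proportion of these cycles which have property~$A$. An exponential Chebyshev bound shows that, given the constraint, this proportion is unlikely to exceed $\Q_y(A)$ by a fixed amount. The tools are the strong Markov property, It\^o's formula, the basic supermartingale inequalities and, to read off~\eqref{eqn:sde}, Girsanov's theorem.

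The ideas combined here are classical. Symmetrization followed by an exponential bound is the standard route to the Gibbs conditioning principle for i.i.d.\ variables; see Csisz\'ar~\cite{Csi84} and Sections~3.3 and~7.3 in~\cite{DZ98}. Versions of this principle for Markov chains are given in~\cite{CCC87} and~\cite{MN99}, and the lack of exchangeability in the Markovian setting is discussed in~\cite{BSS26}. Exponential weights on regeneration cycles are a tool of Ney and Nummelin~\cite{NN87}. Our contribution is to observe that these ideas suffice for Theorem~\ref{thm:main}, although the relevant weight is degenerate: it is reached only as the penalty for time spent outside tends to infinity (Lemma~\ref{l:cycle}).

The argument relies on the symmetry of the constraint in the cycles. It therefore does not apply as it stands to the time-dependent constraints and moving boundaries proposed as open problems in~\cite{AKS23}.

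Section~\ref{sec:prop} contains the proof of Proposition~\ref{prop:tv}. We construct $\Q_y$ in Section~\ref{sec:prelim}, study one cycle in Section~\ref{sec:cycle}, and put the cycles together in Section~\ref{sec:perm}. Theorem~\ref{thm:main} is deduced in Section~\ref{sec:thm}.

\section{Proof of Proposition~\ref{prop:tv}}
\label{sec:prop}
\subsection{Preliminaries}
\label{sec:prelim}
We recall the usual construction of the taboo process as a Doob transform. Put
$$
\lambda:=\frac{\pi^2}{8},\qquad \varphi(x):=\cos\left(\frac{\pi x}{2}\right),\qquad \tau:=\inf\{u\ge0:|B_u|=1\}.
$$
Since $\frac12\varphi''=-\lambda\varphi$ and $\varphi(\pm1)=0$, It\^o's formula shows that
$$
M_u:=\e^{\lambda u}\,\frac{\varphi(B_u)}{\varphi(y)}\,\1_{\{u<\tau\}},\quad u\ge0,
$$
is a continuous non-negative martingale under $\p_y$ with $M_0=1$. The consistent probability measures
$$
\Q_y(A):=\E_y[M_u\1_A],\quad A\in\FF_u,\ u\ge0,
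$$
extend to a probability measure on $\CC([0,\infty),\R)$, which we take as the definition of~$\Q_y$. As $M_u=0$ on $\{\tau\le u\}$, we have $\Q_y(\tau=\infty)=1$. By Girsanov's theorem for locally absolutely continuous measures (Section~VIII.1 in~\cite{RY99}),
$$
W_u:=B_u-y-\int_0^u\frac{\D\langle M,B\rangle_r}{M_r}=B_u-y+\int_0^u\frac{\pi}{2}\tan\left(\frac{\pi B_r}{2}\right)\D r,\quad u\ge0,
$$
is a standard Brownian motion under~$\Q_y$. Thus $B$ solves~\eqref{eqn:sde} under~$\Q_y$. Finally, $\E_y[M_T]=1$ and $\varphi\le1$ give
\begin{equation}
\label{eqn:lower}
\p_y(\Gamma_T\le s)\ge\p_y(\tau>T)\ge\varphi(y)\,\e^{-\lambda T},\quad s,T\ge0.
\end{equation}

\subsection{Analysis of a single cycle}
\label{sec:cycle}
Fix $t>0$. The first cycle ends at the almost surely finite stopping time
$$
\rho:=\inf\{u\ge t:B_u=y\}.
$$
The point of the next lemma is that the exponent $\mu_0$ is strictly larger than the exponent $\lambda$ in~\eqref{eqn:lower}. This is possible because both $(-1,y)$ and $(y,1)$ are shorter than $(-1,1)$.

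\begin{lem}
\label{l:cycle}
There are $\mu_0>\lambda$ and $\beta_0>0$ such that
$$
H:=\sup_{0\le u\le\rho}\e^{\mu_0u-\beta_0\Gamma_u}
$$
satisfies $\E_y[H]<\infty$. Moreover, $\e^{\mu\rho-\beta\Gamma_\rho}\to M_\rho$ in $L^1(\p_y)$ as $(\mu,\beta)\to(\lambda,\infty)$.
\end{lem}
\begin{proof}
Let $\ell:=1+|y|<2$ and pick $k\in(\frac{\pi}{2},\frac{\pi}{\ell})$. The function $r\mapsto\cos(k(r-\frac{\ell}{2}))$ is strictly positive on $[0,\ell]$. Extend it from this interval to a $C^2$ function $g:\R\to(0,\infty)$ which is constant outside a compact set. With $a:=\frac{k^2}{2}>\lambda$ and $b:=a+\max\frac{|g''|}{2g}$, we have
\begin{equation}
\label{eqn:drift}
\tfrac12\,g''(|x-y|)+\big(a-b\,\1_{\{|x|\ge1\}}\big)\,g(|x-y|)\le0,\quad x\in\R.
\end{equation}
Indeed, if $|x|<1$, then $|x-y|<\ell$ and the left-hand side vanishes. If $|x|\ge1$, the inequality holds by the choice of~$b$. Now consider
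$$
X_u:=\e^{au-b\Gamma_u}\,g(|B_u-y|),\quad u\ge0.
$$
On $[0,t]$, this process is bounded by $c:=\e^{at}\max g$. On $[t,\rho]$, the sign of $B-y$ does not change, so It\^o's formula and~\eqref{eqn:drift} show that $(X_{u\wedge\rho})_{u\ge t}$ is a non-negative supermartingale. The maximal inequality gives
$$
\p_y\Big(\sup_{u\le\rho}X_u>z\Big)\le\frac{c}{z},\quad z\ge c.
$$
Hence $\sup_{u\le\rho}X_u^p$ is integrable for every $p\in(0,1)$. As $\min g>0$, the first claim follows with $\mu_0:=pa$ and $\beta_0:=pb$ for any $p\in(\frac{\lambda}{a},1)$.

For the second claim, recall that $B_\rho=y$. If $\rho<\tau$, then $\Gamma_\rho=0$ and $M_\rho=\e^{\lambda\rho}$. Otherwise $\rho>\tau$ and $M_\rho=0$. In this case $\Gamma_\rho>0$ almost surely, since Brownian motion started in $\pm1$ enters $\R\setminus[-1,1]$ immediately. So $\e^{\mu\rho-\beta\Gamma_\rho}\to M_\rho$ almost surely, and $H$ is a dominating variable once $\mu\le\mu_0$ and $\beta\ge\beta_0$.
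\end{proof}

\subsection{Permuting the cycles}
\label{sec:perm}
\begin{proof}[Proof of Proposition~\ref{prop:tv}]
Fix $\eps\in(0,1)$. By Lemma~\ref{l:cycle}, we can choose $\mu\in(\lambda,\mu_0]$ and $\beta\ge\beta_0$ with
$$
q:=\e^{-\eps^2}+3\,\E_y\big|\e^{\mu\rho-\beta\Gamma_\rho}-M_\rho\big|<1.
$$
Let $A\in\FF_t$ and define
$$
\xi:=\1_A-\Q_y(A)-2\eps\le1,\qquad Z:=\e^{\eps\xi+\mu\rho-\beta\Gamma_\rho}.
$$
Optional stopping for non-negative martingales gives $\E_y[M_\rho\mid\FF_t]\le M_t$. Using $\e^x\le1+x+x^2$ for $|x|\le1$ and the fact that $\1_A-\Q_y(A)$ is centered under~$\Q_y$, we obtain
$$
\E_y\big[\e^{\eps\xi}M_\rho\big]\le\E_y\big[\e^{\eps\xi}M_t\big]=\int\e^{\eps\xi}\D\Q_y\le(1+\eps^2)\,\e^{-2\eps^2}\le\e^{-\eps^2}.
$$
Since $\e^{\eps\xi}\le3$, it follows that
\begin{equation}
\label{eqn:q}
\E_y[Z]\le q<1.
\end{equation}

Next, set $\rho_0:=0$ and $\rho_n:=\inf\{u\ge\rho_{n-1}+t:B_u=y\}$ for $n\ge1$. By the strong Markov property, the cycles $(B_{(\rho_{n-1}+u)\wedge\rho_n})_{u\ge0}$, $n\ge1$, are i.i.d.\ under~$\p_y$. As $\rho_1=\rho\ge t$, the variables $\xi$, $Z$ and $H$ are functions of the first cycle. Let $\xi_n$, $Z_n$ and $H_n$ be the same functions of the $n$-th cycle, and let $S_n:=\xi_1+\dots+\xi_n$, with $S_0:=0$. We split $\{\Gamma_T\le s_T\}$ into the disjoint events
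$$
E_n:=\{\rho_n\le T<\rho_{n+1},\ \Gamma_T\le s_T\},\quad n\ge0.
$$
The event $E_n$ is determined by $\rho_n$, $\Gamma_{\rho_n}$ and the $(n+1)$-th cycle. Both $\rho_n$ and $\Gamma_{\rho_n}$ are sums over the first $n$ cycles, so $E_n$ is invariant under permutations of these cycles. Consequently, for $n\ge1$,
\begin{equation}
\label{eqn:sym}
\E_y[\xi\,\1_{E_n}]=\E_y\Big[\frac{S_n}{n}\,\1_{E_n}\Big]\le\E_y\big[\e^{\eps S_n}\1_{E_n}\big],
\end{equation}
where we used $S_n/n\le\1_{\{S_n\ge0\}}\le\e^{\eps S_n}$. As $\xi\le1$, the inequality between the outer terms also holds for $n=0$.

On $E_n$, time $T$ falls into the $(n+1)$-th cycle. Recalling $\mu\le\mu_0$ and $\beta\ge\beta_0$, we get on this event
\begin{equation}
\label{eqn:product}
\e^{\eps S_n+\mu T-\beta s_T}\le\e^{\eps S_n+\mu T-\beta\Gamma_T}
=Z_1\cdots Z_n\,\e^{\mu(T-\rho_n)-\beta(\Gamma_T-\Gamma_{\rho_n})}
\le Z_1\cdots Z_n\,H_{n+1}.
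\end{equation}
By independence and~\eqref{eqn:q}, the last product has expectation at most $q^n\,\E_y[H]$. Inserting~\eqref{eqn:product} into~\eqref{eqn:sym} and summing over $n\ge0$ thus gives
$$
\E_y\big[\xi\,\1_{\{\Gamma_T\le s_T\}}\big]\le\frac{\E_y[H]}{1-q}\,\e^{\beta s_T-\mu T}.
$$
We divide by $\p_y(\Gamma_T\le s_T)$ and use~\eqref{eqn:lower} to arrive at
$$
\p_y(A\mid\Gamma_T\le s_T)-\Q_y(A)\le2\eps+\frac{\E_y[H]}{(1-q)\,\varphi(y)}\,\e^{\beta s_T-(\mu-\lambda)T}.
$$
The right-hand side does not depend on~$A$. Passing to the complement of~$A$, we see that it also bounds the absolute value of the left-hand side. It tends to $2\eps$ as $T\to\infty$, because $\mu>\lambda$ and $s_T=o(T)$. Since $\eps$ was arbitrary, the proposition follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:thm}
We saw in Section~\ref{sec:prelim} that, under $\Q_y$, the coordinate process stays in $(-1,1)$ and solves~\eqref{eqn:sde}. To prove weak convergence, it suffices to consider bounded test functions $F$ which are $1$-Lipschitz for the metric
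$$
d(\omega,\omega'):=\sum_{n\ge1}2^{-n}\Big(1\wedge\sup_{u\le n}|\omega_u-\omega'_u|\Big)
$$
on $\CC([0,\infty),\R)$. For $m\in\N$, the variable $F(B_{\cdot\wedge m})$ is bounded, $\FF_m$-measurable and within $2^{-m}$ of $F(B)$. Proposition~\ref{prop:tv} with $t=m$ and a constant budget $s_T=s\ge0$ therefore yields
$$
\limsup_{T\to\infty}\Big|\E_y[F(B)\mid\Gamma_T\le s]-\int F\D\Q_y\Big|\le2\cdot2^{-m}.
$$
Now let $m\to\infty$. The cases $s>0$ and $s=0$ are the two convergence assertions of the theorem. \qed

\begin{thebibliography}{ADW26}
\small
\bibitem[ADW26]{ADW26} F.~Aurzada, Y.~Dutta and M.~Wiegand. Brownian motion with drift conditioned to have restricted $L^2$-norm. arXiv:2610.12354, 2026.

\bibitem[AKS23]{AKS23} F.~Aurzada, M.~Kolb and D.~T. Schickentanz. Brownian motion conditioned to spend limited time outside a bounded interval -- an extreme example of entropic repulsion. arXiv:2308.04866, 2023.

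\bibitem[ALS23]{ALS23} F.~Aurzada, M.~Lifshits and D.~T. Schickentanz. Brownian motion conditioned to have restricted $L_2$-norm. arXiv:2312.12982, 2023.

\bibitem[AS22]{AS22} F.~Aurzada and D.~T. Schickentanz. Brownian motion conditioned to spend limited time below a barrier. \emph{Stochastic Process. Appl.} 146, 2022. arXiv:2104.06354.

\bibitem[BB10]{BB10} I.~Benjamini and N.~Berestycki. Random paths with bounded local time. \emph{J. Eur. Math. Soc.} 12:819--854, 2010.

\bibitem[BB11]{BB11} I.~Benjamini and N.~Berestycki. An integral test for the transience of a Brownian path with limited local time. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 47:539--558, 2011.

\bibitem[BSS26]{BSS26} B.~Budway, M.~Sasada and M.~Shkolnikov. Dynamical phase transition in Brownian motion via sharp large deviations. arXiv:2611.31453, 2026.

\bibitem[CCC87]{CCC87} I.~Csisz\'ar, T.~M. Cover and B.-S. Choi. Conditional limit theorems under Markov conditioning. \emph{IEEE Trans. Inform. Theory} 33:788--801, 1987.

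\bibitem[Csi84]{Csi84} I.~Csisz\'ar. Sanov property, generalized $I$-projection and a conditional limit theorem. \emph{Ann. Probab.} 12:768--793, 1984.

\bibitem[Doo57]{Doo57} J.~L. Doob. Conditional Brownian motion and the boundary limits of harmonic functions. \emph{Bull. Soc. Math. France} 85:431--458, 1957.

\bibitem[DZ98]{DZ98} A.~Dembo and O.~Zeitouni. \emph{Large Deviations Techniques and Applications}. Second edition, Springer, 1998.

\bibitem[Kni69]{Kni69} F.~B. Knight. Brownian local times and taboo processes. \emph{Trans. Amer. Math. Soc.} 143:173--185, 1969.

\bibitem[KS16]{KS16} M.~Kolb and M.~Savov. Transience and recurrence of a Brownian path with limited local time. \emph{Ann. Probab.} 44(6), 2016.

\bibitem[MN99]{MN99} A.~Meda and P.~Ney. The Gibbs conditioning principle for Markov chains. In \emph{Perplexing Problems in Probability}, Birkh\"auser, 1999.

\bibitem[NN87]{NN87} P.~Ney and E.~Nummelin. Markov additive processes I and II. \emph{Ann. Probab.} 15:561--592 and 593--609, 1987.

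\bibitem[Pin85]{Pin85} R.~G. Pinsky. On the convergence of diffusion processes conditioned to remain in a bounded region for large time to limiting positive recurrent diffusion processes. \emph{Ann. Probab.} 13:363--378, 1985.

\bibitem[RY99]{RY99} D.~Revuz and M.~Yor. \emph{Continuous Martingales and Brownian Motion}. Third edition, Springer, 1999.

\bibitem[Sch26]{Sch26} T.~Schmidt. Conditioned Brownian motion and local equivalence of path ensembles. arXiv:2608.19744, 2026.
\end{thebibliography}

\end{document}
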